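\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}[1][Proof]{\medskip\noindent{\bf #1:}}{\hfill$\blacksquare$\par\bigskip}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\title{The lifetime of chaos for pair-interaction driven master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
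\maketitle

\begin{abstract}
Carlen, Degond and Wennberg proved that pair-interaction driven master equations propagate chaos on bounded time intervals. We determine how long chaos is guaranteed to last. For every interaction kernel and independent initial data, the maximal correlation between groups of $k$ and $l$ particles is at most $24\sqrt{kl}\,e^{2t}/N$. This is optimal, and gives asymptotic independence up to time $\frac12\log N$. The kinetic equation may fail earlier. If all but a fraction $\eta$ of the kernel is dominated by a finite measure, we find the worst-case total variation error, up to constants, for all $\eta$, $k$, $N$ and $t\ge1$. The resulting lifetime is asymptotic to $\log N/\max(2,8\eta-4)$, with a transition at $\eta=3/4$. We apply the results to two biological swarm models.
\end{abstract}

\section{Introduction}

This paper concerns the range of times over which a system of $N$ particles with random binary interactions admits a kinetic description. Extending a theorem of Kac \cite{Kac}, Carlen, Degond and Wennberg \cite{CDW} proved that chaos propagates for any Markovian interaction between uniformly selected pairs: for fixed $k$ and $t$, the $k$-particle marginal $F^{(k)}_t$ converges to $f_t^{\otimes k}$, where $f_t$ solves a Boltzmann equation. They also showed that the invariant density need not be chaotic. One would therefore like to know how fast $t$ and $k$ may grow with $N$.

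The closest earlier results in this generality are those of Graham and M\'el\'eard \cite{GM} and of Paul, Pulvirenti and Simonella \cite{PPS}. Both give a total variation error of order $k^2/N$, with constants that grow exponentially in time. The coupling of \cite{GM} succeeds when the ancestors of the $k$ tagged particles do not recollide. In the time unit of \cite{CDW} there are about $ke^{2t}$ ancestors, so this argument gives the error $(ke^{2t})^2/N$ and stops at $t=\frac14\log N$. We shall work beyond that time, when recollisions are numerous.

Our first result needs no assumption on the interaction. For independent initial data, the maximal correlation between groups of $k$ and $l$ particles is at most $24\sqrt{kl}\,e^{2t}/N$. The particles thus remain asymptotically independent until $t=\frac12\log N$, which is the time one particle needs to influence a positive fraction of the system. The bound is attained up to a constant.

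Independence does not imply that the common law of the particles stays close to $f_t$. Our second result measures this error through a Doeblin-type parameter $\eta\in[0,1]$, the fraction of the kernel that is not dominated by a fixed finite measure. Every kernel admits $\eta=1$. We prove that the worst-case total variation distance between $F_t^{(k)}$ and $f_t^{\otimes k}$ is, up to constants and for all $t\geq1$,
$$
\min\Big\{1,\ \frac1N\int_0^t\big(k^2+k\,e^{2(t-u)}\big)\,e^{(8\eta-4)u}\,du\Big\}.
$$
For $\eta<3/4$ the kinetic equation is therefore valid until $\frac12\log N$. It is natural to expect the same for all kernels, but this is false: the lifetime decreases to $\frac14\log N$ as $\eta$ goes from $3/4$ to $1$.

The two swarm models of \cite{CDW}, the Bertin--Droz--Gr\'egoire (BDG) model \cite{BDG} and the Choose the Leader (CL) model, admit $\eta<3/4$ for every noise density. For the BDG model with a bounded noise density, we reduce the error from $(ke^{2t})^2/N$ to $ke^{2t}/N$, for any one-particle initial law.

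We add some comments on the literature. Our lifetimes are optimal over classes of kernels. A particular model with a stable kinetic equation may do better, and may be chaotic uniformly in time \cite{MM,CF}. On bounded time intervals, Nguyen \cite{Ng} reaches $k=o(N)$ under a weighted $L^2$ condition on the kinetic solution, and Du \cite{Du} obtains entropy bounds for soft potentials. Sharp time thresholds for metastable diffusions are found in \cite{Ba}. Our proofs use hierarchies of differential inequalities in the spirit of Lacker \cite{La}. The idea of solving a hierarchy indexed by subsets with a growth process appears, for diffusions, in \cite{LYZ}. We also use a divergence introduced by Dupuis and Mao \cite{DM}.

Section \ref{s:frame} presents the master equations and the examples. Section \ref{s:ind} proves the correlation bound. Section \ref{s:kin} proves the kinetic limit and applies it to the BDG and CL dynamics. The lower bounds are in Section \ref{s:low}, and Section \ref{s:con} concludes.

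\section{Pair-interaction driven master equations}\label{s:frame}

\subsection{General framework}

Let $X$ be a standard Borel space, and let $Q$ be a Markov kernel on $X^2$ that commutes with the exchange of the two particles. Kernels act on functions, and their adjoints, marked by a star, act on measures. For $N\ge2$ the master equation is
\begin{equation}\label{master}
\partial_tF_t=L^*F_t,\qquad L=\frac2{N-1}\sum_{i<j}(Q_{(i,j)}-I),
\end{equation}
where $Q_{(i,j)}$ is $Q$ acting on $(v_i,v_j)$ and $F_0$ is a symmetric probability measure on $X^N$. Each pair collides at the times of a Poisson process of rate $2/(N-1)$. Let $P(x,y;\cdot)$ be the first marginal of $Q(x,y;\cdot)$. The kinetic equation is
\begin{equation}\label{kin}
\partial_tf_t=2\,(P^*f_t^{\otimes2}-f_t).
\end{equation}
Its solution $f_t=\cS_tf_0$ is given by Wild's sum \cite{Wi}:
\begin{equation}\label{wild}
\cS_th=\sum_{n\ge1}\pi_n(t)\,K_n^*h^{\otimes n},\qquad \pi_n(t)=e^{-2t}(1-e^{-2t})^{n-1}.
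\end{equation}
Here $K_1=I$ and $K_n=\frac1{n-1}\sum_{j=1}^{n-1}(K_j\otimes K_{n-j})P$ are Markov kernels from $X^n$ to $X$, and $\sum_n n\pi_n(t)=e^{2t}$.

We write $d(\mu,\nu)=\sup_{0\le\varphi\le1}\langle\mu-\nu,\varphi\rangle$ for the total variation distance, $H(\mu|\nu)$ for the relative entropy, and $\osc\varphi=\sup\varphi-\inf\varphi$. Test functions are bounded and measurable. The letters $C$ and $c$ denote positive \emph{absolute} constants, so $X$, $Q$ and $f_0$ may depend on $N$ in all upper bounds.

\begin{definition}
Let $\eta\in[0,1]$ and $M\ge1$. We say that $Q\in\cD(\eta,M)$ if
$$P=\eta P_1+(1-\eta)P_0,$$
where $P_0$ and $P_1$ are Markov kernels and $P_0(x,y;\cdot)\le m$ for all $x,y$, for some measure $m$ with $m(X)\le M$.
\end{definition}

Every kernel is in $\cD(1,1)$. Every kernel on a finite set $X$ is in $\cD(0,|X|)$.

\subsection{Two examples}\label{s:ex}

Let $X=\mathbb S^1\subset\mathbb C$, with uniform probability $dz$, and let $g$ be a probability density on $X$.

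\medskip\noindent{\bf (1) BDG dynamics.} Both particles take the direction $\bar v=(x+y)/|x+y|$ (we set $\bar v=1$ if $x+y=0$), and are then rotated by independent noises of law $g$. Hence $P(x,y;dz)=g(z/\bar v)\,dz$. If $g$ is bounded, $Q\in\cD(0,\|g\|_\infty)$. In general, truncating $g$ shows that $Q\in\cD(\eta,M)$ with $\eta$ arbitrarily small and $M$ finite.

\medskip\noindent{\bf (2) CL dynamics.} One of the two particles, chosen by a fair coin, copies the other up to a noise. Hence $P(x,y;dz)=\frac12\delta_x(dz)+\frac12g(z/y)\,dz$. Truncating $g$ gives $Q\in\cD(\eta,M)$ with $\eta$ arbitrarily close to $1/2$ and $M$ finite.

\subsection{Ancestors}

Fix a time $t$ and a set $\cA_0\subset\{1,\dots,N\}$, and read the collisions backwards from $t$. Whenever a colliding pair $\gamma$ meets the current set, add $\gamma$ to the set. After backward time $u$ we obtain the set $\cA_u$ of \emph{ancestors}. This is a Markov chain, which we may run for all $u\geq0$, with generator
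$$
(\mathcal GD)_S=\frac2{N-1}\sum_{\gamma\cap S\ne\emptyset}(D_{S\cup\gamma}-D_S).
$$
Its size $n_u=|\cA_u|$ jumps from $n$ to $n+1$ at rate $2\theta_nn$, where
$$\theta_n=\frac{N-n}{N-1},\qquad 0\le1-\theta_n=\frac{n-1}{N-1}\le\frac nN .$$

\begin{lemma}\label{l:anc}
(i) If $\cA_0$ is random and $\Pp(i\in\cA_0)\le p$ for all $i$, then $\Pp(i\in\cA_u)\le pe^{2u}$.

\noindent(ii) If $n_0=k$, then $\E n_u^2\le2k^2e^{4u}$ and $ke^{2u}(1-2ke^{2u}/N)\le\E n_u\le ke^{2u}$.
\end{lemma}

\begin{pf}
For (i), use $\frac d{du}\Pp(i\in\cA_u)\le\frac2{N-1}\sum_{j\ne i}\Pp(j\in\cA_u)$. For (ii), integrate first $\frac d{du}\E[n_u(n_u+1)]\le4\E[n_u(n_u+1)]$, and then $2\E n_u-\frac2N\E n_u^2\le\frac d{du}\E n_u\le2\E n_u$.
\end{pf}

\section{Propagation of independence}\label{s:ind}

\begin{definition}
The maximal correlation $\rho_t(k,l)$ is the smallest $\rho\geq0$ such that, under $F_t$ and for all test functions $\varphi(v_1,\dots,v_k)$ and $\psi(v_{k+1},\dots,v_{k+l})$,
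$$|\Cov(\varphi,\psi)|\le\rho\,\sqrt{\Var\varphi\,\Var\psi}.$$
\end{definition}

\begin{theorem}\label{t:ind}
Let $Q$ be arbitrary and $F_0=f_0^{\otimes N}$. For all $t\ge0$ and $k,l\le N/2$,
$$\rho_t(k,l)\le24\,\sqrt{kl}\;\frac{e^{2t}}N .$$
\end{theorem}

The idea is that a small random group of particles explains only a small part of the variance of any observable. For a product measure this is classical. The next lemma shows that the dynamics degrades this property by a factor of order $e^{2t}$ only. We write $v_S=(v_i)_{i\in S}$.

\begin{lemma}\label{l:var}
Let $F_0=f_0^{\otimes N}$, and let $S$ be a random subset of $\{1,\dots,N\}$ with $\Pp(i\in S)\le p$ for all $i$. Denote by $\E_S$ the average over $S$. For every test function $\Phi$ on $X^N$,
$$
\E_S\Var_{F_t}\big(\E_{F_t}[\Phi\,|\,v_S]\big)\le11\,p\,e^{2t}\Var_{F_t}\Phi .
$$
\end{lemma}

\begin{pf}
Assume $\langle F_t,\Phi\rangle=0$. For $s\le t$ let $u=u(s)=e^{(t-s)L}\Phi$, which has mean zero under $F_s$. For a fixed set $S$ put
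$$u_S=\E_{F_s}[u\,|\,v_S],\qquad D_S(s)=\langle F_s,u_S^2\rangle,\qquad V(s)=\langle F_s,u^2\rangle .$$
For a pair $\gamma$, let $\E_\gamma$ be the expectation when $\vec v$ has law $F_s$ and $\vec v\,'$ is drawn from $Q_\gamma(\vec v;\cdot)$. A prime denotes evaluation at $\vec v\,'$. With $\Gamma_\gamma=\E_\gamma(u'-u)^2$, we have
\begin{equation}\label{dV}
\frac{dV}{ds}=\langle F_s,L(u^2)-2uLu\rangle=\frac2{N-1}\sum_\gamma\Gamma_\gamma .
\end{equation}

To differentiate $D_S$, we write $D_S(s)=\sup_\psi\langle F_s,2u\psi-\psi^2\rangle$. The supremum is over functions $\psi(v_S)$ with $\|\psi\|_\infty\le\|\Phi\|_\infty$, and is attained at $u_S$. Since $L$ is bounded, these functions of $s$ are $C^1$ and uniformly Lipschitz. Hence $D_S$ is Lipschitz. At a point of differentiability, its derivative is that of the function which touches it from below, obtained by freezing $\psi=u_S$. With $\Delta=\psi'-\psi$, this gives
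$$
\frac{dD_S}{ds}=\langle F_s,L(2u\psi-\psi^2)-2\psi Lu\rangle
=\frac2{N-1}\sum_{\gamma\cap S\ne\emptyset}\E_\gamma\big[2(u'-u_S)\Delta-\Delta^2\big].
$$
The function $\E_\gamma[\Delta\,|\,\vec v]$ depends only on $v_{S\cup\gamma}$, so $\E_\gamma[u\Delta]=\E_\gamma[u_{S\cup\gamma}\Delta]$. We may therefore replace $u'-u_S$ by $x+y$, where $x=u_{S\cup\gamma}-u_S$ and $y=u'-u$. Now
$$2(x+y)\Delta-\Delta^2\le(x+y)^2\le(1+e^{-2s})\,x^2+(1+e^{2s})\,y^2,$$
and $\E_\gamma x^2=D_{S\cup\gamma}-D_S$. Thus, for almost every $s$,
\begin{equation}\label{dD}
\frac{dD_S}{ds}\le(1+e^{-2s})\,(\mathcal GD)_S+(1+e^{2s})\,\frac2{N-1}\sum_{\gamma\cap S\ne\emptyset}\Gamma_\gamma .
\end{equation}

Start the ancestor chain from the random set $S$, and let
$$\overline D(s)=\E\,D_{\cA_{\tau(s)}}(s),\qquad\tau(s)=\int_s^t(1+e^{-2r})\,dr\le t-s+\tfrac12 .$$
In the derivative of $\overline D$, the motion of the chain cancels the first term of (\ref{dD}). By Lemma \ref{l:anc}(i), a given pair meets $\cA_{\tau(s)}$ with probability at most $2pe^{2(t-s)+1}$. Using (\ref{dV}), we get
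\begin{equation}\label{dDbar}
\frac{d\overline D}{ds}\le(1+e^{2s})\,2pe^{2(t-s)+1}\,\frac{dV}{ds}\le4pe^{2t+1}\,\frac{dV}{ds}.
\end{equation}
Under the product measure $F_0$ we have the orthogonal Hoeffding decomposition $u(0)=\sum_{T\ne\emptyset}u^T$, for which $D_S(0)=\sum_{\emptyset\neq T\subset S}\|u^T\|_2^2$ (see \cite{ES}). Lemma \ref{l:anc}(i) gives $\overline D(0)\le pe^{2t+1}V(0)$. Together with (\ref{dDbar}), this yields $\overline D(t)\le4pe^{2t+1}V(t)$, and $4e<11$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:ind}]
Let $\varphi,\psi$ be centered. Norms are taken in $L^2(F_t)$. Split $\{1,\dots,N\}$ into sets $I_1,I_2$ of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. Let $\bar\varphi$ be the average of $\varphi(v_{i_1},\dots,v_{i_k})$ over the $k$-tuples of distinct elements of $I_1$, and define $\bar\psi$ in the same way with $I_2$. If $S$ is a uniformly chosen such $k$-tuple, the Cauchy--Schwarz inequality and Lemma \ref{l:var} give
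$$
\|\bar\varphi\|^2=\E_S\big\langle F_t,\varphi(v_S)\,\E_{F_t}[\bar\varphi\,|\,v_S]\big\rangle
\le\|\varphi\|\,\Big(\frac{11ke^{2t}}{|I_1|}\Big)^{1/2}\|\bar\varphi\| ,
$$
and similarly for $\bar\psi$. By symmetry of $F_t$,
$$|\Cov(\varphi,\psi)|=|\langle F_t,\bar\varphi\bar\psi\rangle|\le11e^{2t}\Big(\frac{kl}{|I_1||I_2|}\Big)^{1/2}\|\varphi\|\,\|\psi\|.$$
We conclude with $|I_1||I_2|\ge2N^2/9$.
\end{pf}

\section{Propagation of chaos}\label{s:kin}

\subsection{The kinetic limit on logarithmic time scales}

Put $\beta=8\eta-4\in[-4,4]$ and
\begin{equation}\label{defE}
a(t)=\int_0^te^{\beta u}du,\qquad b(t)=\int_0^te^{2(t-u)}e^{\beta u}du,\qquad
\cE_\eta(k,t)=\frac{k^2a(t)+k\,b(t)}N .
\end{equation}
We shall use the relations
\begin{equation}\label{ab}
b'=\beta b+e^{2t},\qquad\int_0^tb=\frac{b(t)-a(t)}2,\qquad b(t)\ge\frac{e^{2t}}7\quad\mbox{for }t\ge1 .
\end{equation}

\begin{theorem}\label{t:kin}
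Let $Q\in\cD(\eta,M)$. Suppose that $d(F_0^{(n)},f_0^{\otimes n})\le\omega(n)$ for $1\le n\le N$, where $\omega$ is concave and nondecreasing on $[1,\infty)$. Then, for all $k\le N$ and $t\ge1$,
$$
\sup_{0\le s\le t}d\big(F_s^{(k)},f_s^{\otimes k}\big)\le C\sqrt M\,\cE_\eta(k,t)+\omega(ke^{2t}).
$$
\end{theorem}

For product data, $\omega=0$. In general, superadditivity of the entropy and Pinsker's inequality allow the choice $\omega(n)^2=nH(F_0|f_0^{\otimes N})/(2N)$.

We first describe the argument. By Theorem \ref{t:ind}, a velocity produced by $P_0$ is almost independent of the others, so its history can be forgotten. Only collisions governed by $P_1$ have to be followed backwards. They produce a birth and death process with rates $2\eta$ and $2(1-\eta)$, in which the number of pairs grows like $e^{\beta u}$. Accordingly, for $F_0=f_0^{\otimes N}$, we introduce the solution of
\begin{equation}\label{defh}
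\partial_th_t=2\big(\eta P_1^*h_t^{\otimes2}+(1-\eta)q_t-h_t\big),\qquad q_t=P_0^*F_t^{(2)},\qquad h_0=f_0 .
\end{equation}
Picard iteration of Duhamel's formula gives a unique probability-valued solution. We compare $F_t^{(k)}$ with $h_t^{\otimes k}$, and then $h_t$ with $f_t$. The first lemma converts correlation into entropy.

\begin{lemma}\label{l:info}
Let $Y,Y'$ be random variables with maximal correlation $\rho$. Let $R$ be a Markov kernel with $R(y;\cdot)\le m$ for all $y$, where $m(X)\le M$. Put $q=\E R(Y;\cdot)$ and $\kappa(Y';\cdot)=\E[R(Y;\cdot)\,|\,Y']$. Then $\E\,H(\kappa(Y';\cdot)\,|\,q)\le M\rho^2$.
\end{lemma}

\begin{pf}
Let $r(y,z)\in[0,1]$ be a jointly measurable density of $R$ with respect to $m$. The densities of $q$ and $\kappa$ are $q(z)=\E r(Y,z)$ and $\kappa(Y',z)=\E[r(Y,z)|Y']$. We have $\Var\kappa(Y',z)\le\rho^2\Var r(Y,z)\le\rho^2q(z)$. Since the entropy is bounded by the $\chi^2$ divergence,
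$$\E H(\kappa|q)\le\int_{\{q>0\}}\frac{\Var\kappa(Y',z)}{q(z)}\,m(dz)\le M\rho^2,$$
as claimed.
\end{pf}

Collisions between tagged particles may create singular correlations, of infinite entropy. We therefore use a divergence from the family studied in \cite{DM}: for $0<\lambda\le1$,
$$
H_\lambda(\mu|\nu)=\sup_{\osc\psi\le\lambda}\big\{\langle\mu,\psi\rangle-\log\langle\nu,e^\psi\rangle\big\}.
$$

\begin{lemma}\label{l:div}
(i) We have $0\le H_\lambda\le\lambda$ and $H_\lambda(\mu|\mu)=0$. Moreover, $H_\lambda$ is jointly convex, also for integral mixtures, and does not increase when a Markov kernel is applied to both arguments.

\noindent(ii) If $\kappa$ is a Markov kernel and $q$ a probability measure, then
$$H_\lambda\big(\mu(dw)\kappa(w;dz)\,\big|\,\nu\otimes q\big)\le H_\lambda(\mu|\nu)+\int H(\kappa(w;\cdot)|q)\,\mu(dw).$$
(iii) If $A,B\geq0$ and $H_\lambda(\mu|\nu)\le\lambda A+B^2$ for all $\lambda\in(0,1]$, then for all test functions $\psi$,
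$$|\langle\mu-\nu,\psi\rangle|\le(A+2B^2)\osc\psi+2B\,\|\psi\|_{L^2(\nu)}.$$
\end{lemma}

\begin{pf}
(i) The two bounds are immediate. The vanishing on the diagonal and the convexity follow from Jensen's inequality. For a kernel $K$, use the test function $\log Ke^\psi$, which is at least $K\psi$ and has oscillation at most $\lambda$.

(ii) Let $\bar\psi(w)=\log\int e^{\psi(w,z)}q(dz)$. Then $\osc\bar\psi\le\lambda$ and $\langle\nu\otimes q,e^\psi\rangle=\langle\nu,e^{\bar\psi}\rangle$. The entropy inequality gives $\int\psi(w,z)\kappa(w;dz)\le\bar\psi(w)+H(\kappa(w;\cdot)|q)$. Integrate against $\mu$.

(iii) We may assume $\osc\psi=1$ and $\langle\nu,\psi\rangle=0$. Let $x=\|\psi\|_{L^2(\nu)}$. Testing with $\pm\lambda\psi$, and using $e^y\le1+y+y^2$ for $|y|\le1$, we find $|\langle\mu,\psi\rangle|\le A+B^2/\lambda+\lambda x^2$. If $B<x$, the infimum over $\lambda$ is $A+2Bx$. Otherwise take $\lambda=1$.
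\end{pf}

\begin{lemma}\label{l:hier}
Let $Q\in\cD(\eta,M)$ and $F_0=f_0^{\otimes N}$. Define
$$w_n(u)=n(n-1)e^{\beta u}+4\eta n\int_0^ue^{\beta(u-r)}e^{\beta r/2}\,dr,$$
$$A_n(t)=\frac8N\int_0^tw_n(u)\,du,\qquad B_n(t)=\frac{48\sqrt M}N\Big(\int_0^tw_n(u)\,e^{4(t-u)}du\Big)^{1/2}.$$
Then $H_\lambda(F_t^{(n)}|h_t^{\otimes n})\le\lambda A_n(t)+B_n(t)^2$ for all $n\le N$, $t\ge0$ and $\lambda\in(0,1]$.
\end{lemma}

\begin{pf}
Denote the left side by $\Lambda_n(t)$, and put $\Lambda_0=\Lambda_{N+1}=0$. Let $P_{(i)}$ be the kernel from $X^{n+1}$ to $X^n$ that replaces $v_i$ by a sample of $P(v_i,v_{n+1};\cdot)$ and discards $v_{n+1}$. Taking marginals in (\ref{master}) gives
$$
\partial_tF^{(n)}=2\sum_{i=1}^n(G_i-F^{(n)}),\qquad G_i=\theta_nP_{(i)}^*F^{(n+1)}+(1-\theta_n)R_i .
$$
Here $R_i$ is the average of the probability measures $\frac12(Q_{(i,j)}^*+I)F^{(n)}$ over $j\le n$, $j\ne i$. Terms with coefficient zero are omitted. Similarly, $\partial_th^{\otimes n}=2\sum_i(\widetilde G_i-h^{\otimes n})$, where $\widetilde G_i$ is $h^{\otimes n}$ with its $i$-th factor replaced by $\eta P_1^*h^{\otimes2}+(1-\eta)q$.

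Let $n\le N/2$. At time $s$, we bound $H_\lambda(G_i|\widetilde G_i)$ by convexity, splitting it into three parts.
\begin{itemize}
\item The $P_1$ part has weight $\theta_n\eta$. It is at most $\Lambda_{n+1}$, by Lemma \ref{l:div}(i).
\item The $P_0$ part has weight $\theta_n(1-\eta)$, and vanishes if $n=1$. For $n\geq2$, apply Lemmas \ref{l:div}(ii) and \ref{l:info} with $Y=(v_i,v_{n+1})$ and $Y'=(v_j)_{j\le n,\,j\ne i}$. This part is at most $\Lambda_{n-1}+M\rho_s(2,n-1)^2$.
\item The $R_i$ part has weight $1-\theta_n\le2(n-1)/N$. It is at most $\lambda$.
\end{itemize}
By Theorem \ref{t:ind}, we obtain
$$
H_\lambda(G_i|\widetilde G_i)\le\eta\Lambda_{n+1}+(1-\eta)\Lambda_{n-1}+\frac{n-1}2\,\zeta(s),\qquad
\zeta(s)=\frac{8\lambda}N+\frac{48^2Me^{4s}}{N^2}.
$$
This also holds for $n>N/2$, because then $(n-1)\zeta/2\ge\lambda$. Duhamel's formula and convexity now give, for $1\le n\le N$,
\begin{equation}\label{hier}
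\Lambda_n(t)\le\int_0^te^{-2n(t-s)}\big[2n\eta\Lambda_{n+1}+2n(1-\eta)\Lambda_{n-1}+n(n-1)\zeta\big](s)\,ds .
\end{equation}

The operator $(\mathcal Ky)_n=2n(\eta y_{n+1}+(1-\eta)y_{n-1}-y_n)$ sends $n$ to $\beta n/2$, and $n(n-1)$ to $\beta n(n-1)+4\eta n$. Hence $w'=\mathcal Kw$, with $w_n(0)=n(n-1)$. The nonnegative functions
$$y_n(t)=\int_0^tw_n(t-s)\zeta(s)\,ds=\lambda A_n(t)+B_n(t)^2$$
therefore satisfy (\ref{hier}) with equality. Gronwall's lemma, applied to $\max_{n\le N}(\Lambda_n-y_n)^+$, ends the proof.
\end{pf}

It remains to control the kinetic flow. Its Lipschitz bound $e^{2\tau}$ in total variation would cost a factor $t$ in the final estimate. The next lemma gives a smaller exponent for square integrable perturbations. Let $h$ be a probability measure and $\varphi$ a test function. Define
$$
T_{\tau,h}\varphi=\sum_{n\ge1}\pi_n(\tau)\sum_{i=1}^n\varphi_{n,i},\qquad
\varphi_{n,i}(x)=\E_{h^{\otimes n}}[K_n\varphi\,|\,v_i=x]-\E_{h^{\otimes n}}[K_n\varphi],
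$$
where the conditional expectation is the integral over the other variables. The series (\ref{wild}) converges for signed measures of norm less than $(1-e^{-2\tau})^{-1}$, and can be differentiated term by term. Thus the derivative of $h\mapsto\langle\cS_\tau h,\varphi\rangle$ in the direction of a measure $\mu$ of total mass zero is $\langle\mu,T_{\tau,h}\varphi\rangle$.

\begin{lemma}\label{l:lin}
If $\osc\varphi\le1$, then $\osc T_{\tau,h}\varphi\le e^{2\tau}$ and $\|T_{\tau,h}\varphi\|_{L^2(P^*h^{\otimes2})}\le Ce^{4\tau/3}$.
\end{lemma}

\begin{pf}
Each $\varphi_{n,i}$ has oscillation and supremum norm at most $1$. This proves the first bound, and the second one for $\tau\le1$. The functions $\varphi_{n,i}(v_i)$ are projections of $K_n\varphi$ on mutually orthogonal subspaces of centered functions, so $\sum_i\|\varphi_{n,i}\|^2_{L^2(h)}\le\Var(K_n\varphi)\le1$. Hence
\begin{equation}\label{L2}
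\|T_{\tau,h}\varphi\|_{L^2(h)}\le\sum_n\pi_n(\tau)\sqrt n\le e^\tau .
\end{equation}
Let $\tau>1$ and $0<\delta\le1$. By the chain rule, $T_{\tau,h}\varphi=T_{\delta,h}\chi$ with $\chi=T_{\tau-\delta,\cS_\delta h}\varphi$. (No constant appears, since both sides have mean zero under $h$.) In $T_{\delta,h}\chi$, the terms with $n\ge2$ have total supremum norm at most $(e^{2\delta}-e^{-2\delta})\osc\chi\le8\delta e^{2\tau}$. The term $n=1$ is $e^{-2\delta}(\chi-\langle h,\chi\rangle)$. By (\ref{wild}), $\cS_\delta h\ge c\,h+c\,\delta P^*h^{\otimes2}$. So (\ref{L2}), applied to $\chi$, gives $|\langle h,\chi\rangle|\le Ce^\tau$ and $\|\chi\|_{L^2(P^*h^{\otimes2})}\le C\delta^{-1/2}e^\tau$. Choose $\delta=e^{-2\tau/3}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:kin}]
First let $F_0=f_0^{\otimes N}$. Write $\cE=\cE_\eta(k,t)$ and $\varepsilon=\sqrt M\,b(t)/N$. We may assume $\sqrt M\cE\le1$, so that $k\varepsilon\le1$. We claim that, for $s\le t$ and $n\le N$,
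\begin{equation}\label{three}
A_k(s)\le16\,\cE,\qquad B_n(s)\le Cn\varepsilon\,e^{-2(t-s)},\qquad\int_0^te^{2(t-r)}A_2(r)\,dr\le C\varepsilon .
\end{equation}
The first bound follows from $w_k(u)\le k^2e^{\beta u}+4kb(u)$ and (\ref{ab}). For the second, $w_n(u)\le n^2(1+4u)e^{\beta^+u}$ gives
$$B_n(s)\le\frac{48\sqrt M\,ne^{2s}}N\Big(\int_0^t(1+4u)e^{(\beta^+-4)u}du\Big)^{1/2}.$$
If $\beta\le2$, the integral is at most $3/2$, and $b(t)\ge e^{2t}/7$. If $\beta\ge2$, it is at most $3t^2$, and $b(t)\ge te^{2t}$. The third quantity in (\ref{three}) is at most $\frac4N\int_0^te^{2(t-u)}w_2(u)\,du$. Here we use $w_2(u)\le18e^{\beta u}$ if $\beta\ge1$. If $\beta\le1$, we use $w_2(u)\le(2+8u)e^u$ and (\ref{ab}). This proves the claim.

Lemmas \ref{l:hier} and \ref{l:div}(iii) now give
\begin{equation}\label{Fh}
d(F_s^{(k)},h_s^{\otimes k})\le A_k(s)+2B_k(s)^2+2B_k(s)\le C\sqrt M\,\cE .
\end{equation}

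To compare $h_s$ with $f_s$, we differentiate $r\mapsto\langle\cS_{s-r}h_r,\varphi\rangle$, where $0\le\varphi\le1$. By the semigroup property, $\partial_\tau\cS_\tau h$ is the derivative of $\cS_\tau$ at $h$ in the direction $2(P^*h^{\otimes2}-h)$. Using (\ref{defh}), we find
$$
\langle h_s-f_s,\varphi\rangle=2\int_0^s\langle F_r^{(2)}-h_r^{\otimes2},\psi_r\rangle\,dr,\qquad\psi_r=(1-\eta)P_0T_{s-r,h_r}\varphi .
$$
Since $(1-\eta)P_0\le P$, Jensen's inequality and Lemma \ref{l:lin} show that $\osc\psi_r\le e^{2(t-r)}$ and $\|\psi_r\|_{L^2(h_r^{\otimes2})}\le Ce^{4(t-r)/3}$. Lemmas \ref{l:hier} and \ref{l:div}(iii), followed by (\ref{three}), yield
$$
d(h_s,f_s)\le C\int_0^t\Big[\big(A_2(r)+B_2(r)^2\big)e^{2(t-r)}+B_2(r)e^{4(t-r)/3}\Big]dr\le C(\varepsilon+\varepsilon^2).
$$
Thus $d(h_s^{\otimes k},f_s^{\otimes k})\le Ck\varepsilon\le C\sqrt M\cE$. With (\ref{Fh}), this proves the theorem for product data.

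For general data, let $\overline F_s$ be the solution starting from $f_0^{\otimes N}$. Given the collision times and pairs, $(v_1,\dots,v_k)$ at time $s$ is obtained from the initial velocities of its $n_s$ ancestors through a Markov kernel that does not depend on $F_0$. By Jensen's inequality and Lemma \ref{l:anc}(ii), $d(F_s^{(k)},\overline F{}_s^{(k)})\le\E\,\omega(n_s)\le\omega(ke^{2t})$.
\end{pf}

\subsection{Application to the BDG and CL dynamics}

\begin{corollary}
Let $F_0=f_0^{\otimes N}$, with $f_0$ arbitrary, and let $t\ge0$ and $k\le N$.

\noindent(i) For the BDG and CL dynamics with any noise density $g$, we have $d(F_t^{(k)},f_t^{\otimes k})\le C_g\,k^2e^{2t}/N$, where $C_g$ depends only on $g$.

\noindent(ii) For the BDG dynamics with bounded $g$,
$$d(F_t^{(k)},f_t^{\otimes k})\le C\,\|g\|_\infty^{1/2}\;\frac{ke^{2t}}N .$$
\end{corollary}

\begin{pf}
By Section \ref{s:ex}, both models admit $\eta\le5/8$, that is $\beta\le1$. Theorem \ref{t:kin}, used at time $\max(t,1)$, gives (i).

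For (ii) we may assume $k\le N/2$. Add a point $\partial$ to the circle. Define $R(y;dz)=g(z/y)\,dz$ for $y\in\mathbb S^1$, and $R(\partial;\cdot)=f_0$. This kernel is dominated by a measure of mass $\|g\|_\infty+1\le2\|g\|_\infty$. Consider the following pair interaction $\widetilde Q$ on $\mathbb S^1\cup\{\partial\}$: draw $v_1,v_2$ independently from $R(y_1;\cdot)$ and $R(y_2;\cdot)$, and move both particles to $\bar v$. Then $R^{\otimes2}Q=\widetilde QR^{\otimes2}$. Consequently $F_t=(R^{\otimes N})^*\widetilde F_t$, where $\widetilde F_t$ solves the master equation of $\widetilde Q$ from $\delta_\partial^{\otimes N}$.

The mutual information between $v_{j+1}$ and $(v_1,\dots,v_j)$ is at most that between $v_{j+1}$ and $(y_1,\dots,y_j)$. By Lemma \ref{l:info}, and Theorem \ref{t:ind} for $\widetilde Q$, it is at most $C\|g\|_\infty je^{4t}/N^2$. Summing over $j<k$ gives
$$H\big(F_t^{(k)}\,\big|\,(F_t^{(1)})^{\otimes k}\big)\le C\|g\|_\infty k^2e^{4t}/N^2 .$$
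We conclude with Pinsker's inequality and the bound $d((F_t^{(1)})^{\otimes k},f_t^{\otimes k})\le k\,d(F_t^{(1)},f_t)$, in which we apply Theorem \ref{t:kin} with $\eta=0$ and $M=\|g\|_\infty$.
\end{pf}

\section{Loss of chaos}\label{s:low}

\subsection{Loss of independence}

\begin{proposition}
Let $X=\{0,1\}$, and let both colliding particles take the larger of their two values. Let $F_0=f_0^{\otimes N}$ with $f_0(\{1\})=1/N$. If $t\ge1$ and $\max(k,l)\,e^{2t}\le N/4$, then $\varphi=\max_{i\le k}v_i$ and $\psi=\max_{k<i\le k+l}v_i$ satisfy
$$\Cov(\varphi,\psi)\ge\frac{kl\,e^{4t}}{72N^2},\qquad\mbox{and therefore}\qquad\rho_t(k,l)\ge\frac{\sqrt{kl}\,e^{2t}}{72N}.$$
\end{proposition}

\begin{pf}
Let $\cA$ and $\cB$ be the ancestors at time $0$ of the two groups, and let $x=1-1/N$. Both sets increase with the set of collisions. The Harris inequality states that increasing functions of a Poisson process are nonnegatively correlated \cite[Chapter 20]{LP}. Hence
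$$
\Cov(\varphi,\psi)=\E x^{|\cA\cup\cB|}-\E x^{|\cA|}\,\E x^{|\cB|}\ge\E\big[x^{|\cA\cup\cB|}(1-x^{|\cA\cap\cB|})\big]\ge\frac{\E|\cA\cap\cB|}{8N}.
$$
By Lemma \ref{l:anc}(ii) and symmetry, $\Pp(j\in\cA)\ge(\E|\cA|-k)/N\ge ke^{2t}/(3N)$ for every $j$, and similarly for $\cB$. A second use of the Harris inequality gives $\E|\cA\cap\cB|\ge kle^{4t}/(9N)$. Finally, $\Var\varphi\le\E|\cA|/N\le ke^{2t}/N$, and likewise $\Var\psi\le le^{2t}/N$.
\end{pf}

In particular, at $t=\frac12\log(N/4)$ the covariance of $v_1$ and $v_2$ does not tend to zero.

\subsection{Failure of the kinetic equation}

\begin{theorem}\label{t:low}
For each $\eta\in[0,1]$ there are a kernel $Q\in\cD(\eta,2)$ and a law $f_0$, both independent of $N$, with the following property. If $F_0=f_0^{\otimes N}$, then for all $N\ge2$, $k\le N$ and $t\ge1$,
$$d(F_t^{(k)},f_t^{\otimes k})\ge c\,\min\{1,\cE_\eta(k,t)\}.$$
\end{theorem}

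The example is a system that detects recollisions and spreads the news. A state is a pair $(U,\sigma)$, where $U\subset[0,1]$ is a finite set of \emph{labels} and $\sigma\in\{0,1\}$ is a \emph{flag}. Initially all particles are in the state $(\emptyset,0)$. When $(U,\sigma)$ and $(U',\sigma')$ collide, we draw a uniform label $\xi$ and toss a coin, which shows \emph{keep} with probability $\eta$ and \emph{erase} otherwise. Both particles then receive the same state:
\begin{itemize}
\item its labels are $U\cup U'\cup\{\xi\}$ for keep, and $\{\xi\}$ for erase;
\item its flag is $1$ if and only if $\sigma=1$, $\sigma'=1$ or $U\cap U'\ne\emptyset$.
\end{itemize}
The erase outcome is dominated by the law of $\{\xi\}$ times the counting measure on $\{0,1\}$. Thus $Q\in\cD(\eta,2)$.

Let $\Pi$ be a family of disjoint sets of particles, called blocks. We say that a configuration is \emph{bad for $\Pi$} if some particle in a block has flag $1$, or if two particles of the same block share a label. Let $\Pi_0$ consist of the single block $\{1,\dots,k\}$. By (\ref{wild}), a sample of $f_t^{\otimes k}$ is generated by $k$ disjoint binary trees with an independent label at each collision. It is almost surely not bad for $\Pi_0$. It is therefore enough to bound from below the probability that the particle system is bad for $\Pi_0$ at time $t$.

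Starting from $\Pi_0$, we read the collisions and coins backwards from $t$, and build a partition $\Pi_u$ of the ancestors $\cA_u$. At a collision $\{i,j\}$ in which $i$ is an ancestor, we proceed as follows.
\begin{itemize}
\item[(a)] If $j$ is not yet an ancestor and the coin shows keep, we add $j$ to the block of $i$.
\item[(b)] In all other cases, we remove $i$ and $j$ from their blocks and create the block $\{i,j\}$.
\end{itemize}
The collision is a \emph{hit} if $i$ and $j$ were in the same block before this update.

Suppose that the configuration just before a collision is bad for the updated partition. Then the configuration just after it is bad for the old partition. Indeed, a flag on $i$ or $j$, or a label common to them, produces a flag on $i$. In case (a), $i$ inherits all the labels of $i$ and $j$. The other particles are unchanged. Moreover, just after a hit, $i$ and $j$ share a label. So, if $Z$ is the number of hits,
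\begin{equation}\label{hit}
d(F_t^{(k)},f_t^{\otimes k})\ge\Pp(Z\ge1).
\end{equation}
Let $z_i$ be the size of the block of $i$, and let $W_u=\sum_{i\in\cA_u}(z_i-1)$. Hits occur at rate $W_u/(N-1)$.

\begin{lemma}\label{l:W}
Let $t\ge1$ and $\epsilon:=ke^{2t}/N\le10^{-4}$. Then, with $\cE=\cE_\eta(k,t)$,
$$\E\int_0^tW_u\,du\ge\frac{N\cE}7,\qquad\Big\|\int_0^tW_u\,du\Big\|_{L^2}\le24N\cE .$$
\end{lemma}

\begin{pf}
Let $\mathcal L$ be the generator of $\Pi_u$, and write $n=n_u$ and $\theta=\theta_n$. An ancestor $i$ meets a non-ancestor at rate $2\theta$. Then $W$ changes by $2z_i$ with probability $\eta$, and by $4-2z_i$ otherwise. Two ancestors $i,j$ collide at rate $2/(N-1)$. Then $W$ changes by $r-2(z_i-1)-2(z_j-1)$, where $r=4$ for a hit and $r=2$ otherwise. Summing, we get
$$\mathcal LW=\theta(\beta W+4n)+(1-\theta)(-4W+\bar rn)\quad\mbox{for some }\bar r\in[2,4].$$
Since $|\beta|\le4$,
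\begin{equation}\label{drift}
\beta W+4n-\frac nN(8W+2n)\le\mathcal LW\le\beta W+4n .
\end{equation}
The two kinds of jumps are bounded in absolute value by $2z_i$ and $2z_i+2z_j$. Hence
$$\mathcal L(W^2)-2W\mathcal LW\le16\sum_iz_i^2\le16n(W+n).$$
By (\ref{drift}) and Lemma \ref{l:anc}(ii), the function $y=\E W_u^2$ satisfies
$$y'\le2\beta y+34ke^{2u}\sqrt y+32k^2e^{4u}.$$
Put $\overline W(u)=k^2e^{\beta u}+kb(u)$. Then $\overline W{}'=\beta\overline W+ke^{2u}$, and $\overline W\ge ke^{2u}/6$ because $\beta\ge-4$. The function $Y=(24\overline W)^2$ satisfies $Y'=2\beta Y+48ke^{2u}\sqrt Y$ and $\sqrt Y\ge4ke^{2u}$. It is thus a strict supersolution, and $Y(0)>y(0)$. So $\|W_u\|_{L^2}\le24\overline W(u)$. As $\int_0^t\overline W\le N\cE$ by (\ref{ab}), the second claim follows.

Inserting this bound and Lemma \ref{l:anc}(ii) in the left inequality of (\ref{drift}), we get
$$\frac d{du}\E W_u\ge\beta\,\E W_u+(4-12\epsilon)ke^{2u}-272\,\frac{ke^{2u}}N\,\overline W(u).$$
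Since $e^{-\beta u}\overline W(u)$ increases, this integrates to
\begin{equation}\label{EW}
\E W_u\ge k(k-1)e^{\beta u}+2kb(u)-136\,\epsilon\,\overline W(u).
\end{equation}
The ratio $b(t)/a(t)$ is the mean of $e^{2v}$ under the weight $e^{-\beta v}$ on $[0,t]$. It is smallest for $\beta=4$ and $t=1$, where it equals $2/(1+e^{-2})>3/2$. By (\ref{ab}), $\int_0^tb\ge b(t)/6$, and therefore
$$N\cE\le k(k-1)a(t)+2kb(t)\le6\Big(k(k-1)a(t)+2k\int_0^tb\Big).$$
Integrating (\ref{EW}) gives $\E\int_0^tW\ge(\frac16-136\epsilon)N\cE\ge N\cE/7$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:low}]
Suppose first that $ke^{2t}\le10^{-4}N$. The compensator of $Z$ is $\Theta=\frac1{N-1}\int_0^tW_u\,du$, so $\E Z=\E\Theta$ and $\E(Z-\Theta)^2=\E\Theta$. By Lemma \ref{l:W}, $\E\Theta\ge\cE/7$ and $\|\Theta\|_{L^2}\le48\,\cE$. Thus
$$\Pp(Z\ge1)\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac{(\E\Theta)^2}{2\E\Theta+2\E\Theta^2}\ge c\min\{1,\cE\},$$
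and (\ref{hit}) gives the result.

Next suppose that $ke^{2t}>10^{-4}N$ and $N\ge10^5$. Choose $1\le k'\le k$ and $1\le t'\le t$ such that $10^4k'e^{2t'}/N\in[\frac12,1]$. We explore from the block $\{1,\dots,k'\}$ during backward time $t'$ only. A hit still makes the final configuration bad for $\Pi_0$. By the previous case it has probability at least $c$, since $\cE_\eta(k',t')\ge k'e^{2t'}/(7N)$.

Finally, let $N<10^5$. With probability at least $c$, there are exactly two collisions in $[t-1,t]$, both between particles $1$ and $2$. Particle $1$ then has flag $1$.
\end{pf}

Evaluating the integrals (\ref{defE}) in Theorems \ref{t:kin} and \ref{t:low} gives the lifetime of the kinetic description up to an additive constant.

\begin{corollary}
Fix $\eta\in[0,1]$, $M\ge2$ and $k\ge1$, and let
$$
T_N=\begin{cases}\frac12\log N,&\eta<3/4,\\[2pt] \frac12(\log N-\log\log N),&\eta=3/4,\\[2pt] \frac1{8\eta-4}\log N,&\eta>3/4.\end{cases}
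$$
Let $t_N\ge1$. Then $d(F_{t_N}^{(k)},f_{t_N}^{\otimes k})\to0$, uniformly over $Q\in\cD(\eta,M)$ and over product initial data, if and only if $T_N-t_N\to+\infty$.
\end{corollary}

\begin{remark}\rm
The lower bound over the class persists for kernels with bounded densities on the circle, the state space of \cite{CDW}. Draw the labels from a set of $K$ elements, so that there are finitely many states. Represent each state by an arc, and place each outgoing particle uniformly in its arc. The kernel is still in $\cD(\eta,2)$, and the lower bound on the probability of a bad configuration is unchanged. Under $f_t^{\otimes k}$, that probability tends to $0$ as $K\to\infty$. Here $K$ has to be chosen depending on $N$, $k$ and $t$.
\end{remark}

\subsection{Dependence on the dominating mass}

\begin{proposition}
In Theorem \ref{t:kin}, $\sqrt M$ cannot be replaced by $o(\sqrt M)$.
\end{proposition}

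\begin{pf}
Fix $k\ge8$ and let $e^{2t}=k$. The states are one blank state and $k^2$ colors. In a collision, a blank particle takes the state of its partner, and nothing else changes. This kernel is in $\cD(0,k^2+1)$, and $N\cE_0(k,t)\le k^2$. Initially each particle is, independently and with probability $1/k$, a \emph{founder} with a uniform color, and is blank otherwise. The colored mass of $f_t$ solves $x'=2x(1-x)$, so it exceeds $1/2$ at time $t$. By Theorem \ref{t:kin}, the same holds for $F_t^{(1)}$ when $N$ is large.

Let $\nu_i$ be the number of particles whose color at time $t$ comes from founder $i$. By the Cauchy--Schwarz inequality, $\E\sum\nu_i^2\ge(N/2)^2/(N/k)$. So two given particles have the same founder with probability at least $(k/4-1)/N$. For this to happen to two distinct pairs in $\{1,\dots,k\}$, there must be at least two collisions between particles that are both already ancestors. That event has probability at most $t^2\,\E n_t^4/(N-1)^2=O(N^{-2})$, since $n_t$ is dominated by a Yule process. Let $p$ be the probability that some pair in $\{1,\dots,k\}$ has a common founder. Bonferroni's inequality gives $p\ge\binom k2(k/4-1)/N-O(N^{-2})$.

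Let $p_j\le1/2$ be the probability of a repetition among $j\le k$ independent uniform colors. Let $\psi$ be the indicator of a repeated color among $v_1,\dots,v_k$, minus $p_j$, where $j$ is the number of colored particles among them. Then $\langle f_t^{\otimes k},\psi\rangle=0$. In the particle system, condition on everything except the colors of the founders. The mean of $\psi$ is then $0$ if the founders of these $j$ particles are distinct, and at least $1/2$ otherwise. As $\osc\psi\le3/2$, we get $d(F_t^{(k)},f_t^{\otimes k})\ge p/3\ge ck\,\cE_0(k,t)$ for large $N$. Since $M=k^2+1$, the result follows.
\end{pf}

\section{Conclusion}\label{s:con}

For pair-interaction driven master equations, the two assertions contained in propagation of chaos have different lifetimes. Starting from independent data, the particles stay asymptotically independent until $\frac12\log N$, whatever the interaction. Their law follows the kinetic equation equally long when more than a quarter of the kernel is dominated by a finite measure, as in the BDG and CL models. Otherwise it may leave the kinetic solution earlier, but not before $\frac14\log N$. These times are optimal for the classes considered. We have not determined the exact lifetime of any individual swarm model, which also depends on the stability of its kinetic equation.

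\end{document}
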